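\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{lemma}{\indent Lemma}
\newtheorem{theorem}{\indent Theorem}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\textbf{Percolating Seeds and Mixed Volumes\\ in Higher Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} We consider bootstrap percolation on $\Z^d$ driven by the completion of $d$ finite patterns. Beluhov proved that for $d \le 2$ the smallest percolating seed, when finite, has size equal to the mixed volume of the patterns' convex hulls, and he asked whether this is so in any higher dimension. We show that it is so in none. We also show that the mixed volume is correct up to a factor of $2.8$ in three dimensions, and up to a constant factor in every dimension for patterns in general position. From five dimensions on, it can be off by a positive power of itself. \end{abstract}

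\section{Introduction} \label{intro}

A \emph{pattern} is a finite subset of $\Z^d$ with at least two points. Let $\A = \{A_1, \ldots, A_k\}$ be a collection of patterns, and write $P_i$ for the convex hull of $A_i$. We begin with a set $S \subseteq \Z^d$ of occupied points, the \emph{seed}. Whenever an integer translate of some pattern has exactly one vacant point, we may make a \emph{move} and occupy that point. The seed \emph{fills} a set if each point of the set can be occupied after finitely many moves, and it \emph{percolates} if it fills $\Z^d$. We wish to determine $s(\A)$, the least size of a percolating seed.

This problem was posed by Beluhov \cite{B}, who was led to it by systems of partial difference equations. The process is an instance of $\mathcal{U}$-bootstrap percolation \cite{BSU}. With a single pattern, it is also the filling process of Salo and Schabanel \cite{SS}.

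The first question is when $s(\A)$ is finite. A nonzero vector $u \in \R^d$ is a \emph{stable direction} if, on each pattern, $u \cdot x$ attains its maximum at least twice.

\begin{theorem} \label{finite} A finite percolating seed exists if and only if there is no stable direction. In that case, the integer points of any real translate of $P_1 + \cdots + P_k$ percolate. \end{theorem}

That a large enough set grows in the absence of stable directions is a familiar principle; see \cite{BSU} for the plane. What we need is the explicit seed, which was suggested in \cite[Section 7]{B}.

We now take $k = d$. Borrowing a term of Gelfond and Khovanskii \cite{GK}, we call a collection of $d$ patterns in $\Z^d$ \emph{developed} if it has no stable direction. Let $\mix \A = \mix(P_1, \ldots, P_d)$ be the mixed volume, normalised by $\mix(F, \ldots, F) = d! \vol F$. Beluhov proved that \[s(\A) \ge \mix \A\] in every dimension, with equality for all developed collections when $d \le 2$ \cite[Theorems 1, 2, 6]{B}. He asked whether equality persists in any higher dimension. We know of no later work on this question, and our first main result settles it.

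\begin{theorem} \label{exact} The identity $s(\A) = \mix \A$ holds for all developed collections in $\Z^d$ if and only if $d \le 2$. \end{theorem}

One may still hope that the mixed volume has the right order of magnitude. In three dimensions it always does, and in higher dimensions it does for typical patterns. We say that $\A$ is in \emph{general position} if, for each $u \neq 0$, the dimensions of the faces of $P_1$, \ldots, $P_d$ which maximise $u \cdot x$ add up to less than $d$. Such a collection is developed.

\begin{theorem} \label{upper} (i) Every developed collection in $\Z^3$ satisfies $s(\A) \le 2.8 \mix \A$. (ii) Every collection of $d$ patterns in general position in $\Z^d$ satisfies $s(\A) \le C_d \mix \A$, where $C_d$ depends only on $d$. \end{theorem}

Our last main result shows that general position cannot be dropped.

\begin{theorem} \label{power} There is a constant $c > 0$ such that, for each $d \ge 5$, there are developed collections in $\Z^d$ of arbitrarily large mixed volume with $s(\A) \ge c (\mix \A)^{96/95}$. \end{theorem}

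Thus the supremum of $s(\A)/\mix \A$ over developed collections is $1$ for $d \le 2$, lies in $(1, 2.8]$ for $d = 3$, and is infinite for $d \ge 5$. For $d = 4$ it exceeds $1$, but we have not decided whether it is finite.

Section \ref{prelim} collects our tools and proves Theorem \ref{finite}. Section \ref{bounds} proves Theorem \ref{upper}. Sections \ref{three-i} and \ref{three-ii} build the example behind Theorem \ref{exact}, and Section \ref{five} the one behind Theorem \ref{power}. Section \ref{further} lists some open questions.

\section{Preliminaries} \label{prelim}

For a nonempty compact set $F$, let $h_F(u) = \max_{x \in F} u \cdot x$, let $F^u$ be the subset of $F$ where this maximum is attained, and let $\disc F = F \cap \Z^d$. For a primitive integer vector $u$, let $\vol_u$ be $(d - 1)$-dimensional volume divided by $|u|$, and let $\mix_u$ be the corresponding mixed volume.

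The mixed volume is symmetric, multilinear, and monotone. For integer polytopes, \begin{equation} \label{facets} \mix(F_1, \ldots, F_d) = \sum_{u \text{ primitive}} h_{F_d}(u) \mix_u(F_1^u, \ldots, F_{d - 1}^u). \end{equation} Minkowski's inequality states that $\mix(F_1, \ldots, F_d) \ge d! \prod_i (\vol F_i)^{1/d}$. In $\R^3$ we also have \begin{align} \mix(E, E, H) \mix(F, F, H) &\le \mix(E, F, H)^2, \label{af}\\ \mix(E, E, H) \mix(F, G, H) &\le 2 \mix(E, F, H) \mix(E, G, H). \label{square} \end{align} The first of these is the Aleksandrov--Fenchel inequality. See \cite{ABS} for the second one and \cite{Sc} for all the rest.

Bernstein's theorem \cite{CLO} states that $d$ generic Laurent polynomials with supports $A_1$, \ldots, $A_d$ have exactly $\mix \A$ distinct common zeros in $(\C^*)^d$.

Our main tool for filling large sets is the following lemma.

\begin{lemma} \label{grow} Let $P = P_1 + \cdots + P_k$. Let $W$ and $W'$ be nonempty compact convex sets with $h_{W'}(u) < h_W(u)$ for every stable direction $u$. Then $\disc(P + W)$ fills $\disc(P + W')$. \end{lemma}

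\begin{myproof} For $0 \le \tau \le 1$, let $F_\tau$ be the sum of $P + (1 - \tau)W + \tau W'$ and a fixed ball about the origin, so small that $\disc F_0 = \disc(P + W)$. Occupy every point that can be occupied. If the lemma fails, there is a least $\tau$ such that $F_\tau$ contains a vacant point $p$. Then $\tau > 0$, and all interior integer points of $F_\tau$ are occupied.

For each $\tau' < \tau$, choose a unit vector $u'$ with $u' \cdot p > h_{F_{\tau'}}(u')$. Since $p \in F_\tau$, we have $h_{W'}(u') > h_W(u')$. Letting $\tau' \to \tau$ along a subsequence, we obtain an outer unit normal $u$ of $F_\tau$ at $p$ with $h_{W'}(u) \ge h_W(u)$. So $u$ is not stable, and $A_i^u$ is a single point $a$ for some $i$.

Write $F_\tau = P_i + F'$, so that $p = a + y$ with $y \in (F')^u$. Let $b \in A_i \setminus \{a\}$. An outer normal of $F_\tau$ at $b + y$ would be one of $F'$ at $y$ and one of $P_i$ at $b$. But $F'$ has a ball as a summand, so its only outer unit normal at $y$ is $u$; and $b \notin A_i^u$. Hence $b + y$ is interior to $F_\tau$. Thus $p$ is the only vacant point of $y + A_i$, a contradiction. \end{myproof}

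\begin{myproof}[Proof of Theorem \ref{finite}] If $u$ is stable, no move increases the maximum of $u \cdot x$ over the occupied points. If there is no stable direction, apply Lemma \ref{grow} with $W$ and $W'$ any two points. \end{myproof}

The next lemma carries examples up to higher dimensions.

\begin{lemma} \label{lift} Let $\A$ be developed in $\Z^d$. Place it in $\Z^d \times \{0\}$ and adjoin the pattern $\{0, e_{d + 1}\}$. The new collection is developed, with the same values of $s$ and $\mix$. \end{lemma}

\begin{myproof} A stable direction would have last coordinate zero, and so would be stable for $\A$. The mixed volume is unchanged by \eqref{facets}. A seed percolates for the new collection exactly when its projection to $\Z^d$ percolates for $\A$. \end{myproof}

\section{Upper Bounds} \label{bounds}

Here we prove Theorem \ref{upper}. As in \cite{B} and \cite{Sa}, we visit points in the order in which a growing convex set absorbs them. Let $\A$ be developed, and translate the patterns so that each contains the origin. For $1 \le k \le d$ and $0 \le t \le 1$, put \[F_{k, t} = P_1 + \cdots + P_{k - 1} + tP_k.\] These polytopes increase from a point to $P = P_1 + \cdots + P_d$, which is full-dimensional because $\A$ is developed. Let $V$ be the set of primitive outer facet normals of $P$. Each $F_{k, t}$ is an intersection of half-spaces with normals in $V$.

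For each $k \ge 2$ and $u \in V$, choose an index $i < k$. Let $F'_{k, t}$ be $F_{k, t}$ with the summand $P_i$ omitted, and put $w_{k, u}(t) = \vol_u F_{k, t}^u - \vol_u (F'_{k, t})^u$.

\begin{lemma} \label{sweep} For any such choices, \[s(\A) \le \vol P_1 + \sum_{k = 2}^d \sum_{u \in V} h_{P_k}(u) \int_0^1 w_{k, u}(t) \, dt.\] \end{lemma}

\begin{myproof} For each $k \ge 2$ and $u$, let $a$ be the lexicographically last point of $A_i^u$. Let $\Omega$ be the union of $P_1$ and all the sets $F_{k, t}^u \setminus (a + (F'_{k, t})^u)$. Its volume is at most the right-hand side. By averaging, there is a vector $z$, with $1, z_1, \ldots, z_d$ rationally independent, such that $\Z^d + z$ has at most $\vol \Omega$ points in $\Omega$. We play on $\Z^d + z$ with these points as the seed. By Theorem \ref{finite}, it suffices to fill $P$.

Order the points of $P$ by the time $(k, t)$ at which they enter $F_{k, t}$, breaking ties lexicographically. A point $p$ entering at this time lies in $F_{k, t}^u$ for some $u \in V$ with $h_{P_k}(u) > 0$, and so $t h_{P_k}(u) - u \cdot z \in \Z$. Two distinct members of $V$ cannot both satisfy these conditions, as eliminating $t$ would contradict the choice of $z$. So all points of $F_{k, t}$ outside $F_{k, t}^u$ entered earlier. If $p \notin \Omega$, then $p - a \in (F'_{k, t})^u$. Hence $p - a + A_i$ lies in $F_{k, t}$ and has $p$ as its last point, and $p$ is occupied by a move. \end{myproof}

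For part (ii), we first put the polytopes in a good position. The following is a variant of the scaling used by Gurvits and Samorodnitsky \cite{GS} to approximate mixed volumes.

\begin{lemma} \label{scale} For any full-dimensional convex bodies $K_1$, \ldots, $K_d$ in $\R^d$, there is a volume-preserving linear map after which $\prod_i \diam K_i = O_d(\mix(K_1, \ldots, K_d))$. \end{lemma}

\begin{myproof} By homogeneity we may use any invertible map. Choose $v_i \in K_i - K_i$ maximising $|\det(v_1, \ldots, v_d)|$, and map $v_i$ to $e_i$. Then the mixed volume is at least $1$. Moreover, if the $i$-th row of a matrix lies in $K_i - K_i$ for all $i$, then its principal minors have modulus at most $1$.

Give the arc from $i$ to $j$ the weight $b_{ij} = \max\{|x_j| : x \in K_i - K_i\}$. Let $\lambda \ge 1$ be the greatest geometric mean of the weights along a directed cycle, loops included. Let $\mu_i$ be the greatest product of the numbers $b_{jk}/\lambda$ along a walk, possibly empty, starting at $i$. Then $b_{ij}\mu_j \le \lambda\mu_i$, with equality along an extremal cycle. After multiplying the $j$-th coordinate by $\mu_j$ for all $j$, we have $\diam K_i \le \sqrt{d}\lambda\mu_i$, while the mixed volume is at least $\prod_i \mu_i$.

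It remains to bound $\lambda$. In the unscaled coordinates, choose rows $x_i \in K_i - K_i$ which attain the weights of an extremal cycle. The matrix $(x_{ij}\mu_j/(\lambda\mu_i))$ has entries of modulus at most $1$, a cycle of entries of modulus $1$, and principal minors of modulus at most $1/\lambda$. If $\lambda$ were unbounded for fixed $d$, some limit matrix would have a cycle of nonzero entries and no nonzero principal minor. But a shortest such cycle gives a nonzero principal minor. \end{myproof}

\begin{myproof}[Proof of Theorem \ref{upper}] (i) Put $m = \mix \A$ and $v_{ij} = \mix(P_i, P_i, P_j)$. By \eqref{facets}, the terms with $k = 2$ in Lemma \ref{sweep} add up to $(v_{12} + v_{21})/2$. Let $k = 3$. If $P_1^u$ or $P_2^u$ is a point, we choose that index and get $w_{3, u} = 0$. Otherwise $P_3^u$ is a point. We then choose the index $i$ whose face has the smaller area, and Minkowski's inequality gives \[w_{3, u} = \vol_u P_i^u + \mix_u(P_1^u, P_2^u) \le \tfrac{3}{2} \mix_u(P_1^u, P_2^u).\] So $s(\A) \le \vol P_1 + (v_{12} + v_{21})/2 + 3m/2$, however the patterns are numbered.

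We claim that $v_{ij} \le 2^{1/3}m$ and $v_{ji} \le m$ for some $i \neq j$. Draw an arrow from $i$ to $j \neq i$ when $v_{ij} > m$. By \eqref{af}, no index receives two arrows. So either some pair carries no arrow, and we are done, or the arrows form a cycle, say $1 \to 2 \to 3 \to 1$. In that case \eqref{square} and \eqref{af} give $v_{12}v_{23}v_{31} \le 2mv_{21}v_{31} \le 2m^3$, and the claim follows again.

Number this pair $1$ and $2$, with $\vol P_1 \le \vol P_2$. By Minkowski's inequality, $6 \vol P_1 \le \min(v_{12}, v_{21}) \le m$. Therefore $s(\A) \le (1/6 + (1 + 2^{1/3})/2 + 3/2)m \le 2.8m$.

(ii) Apply Lemma \ref{scale} to small neighbourhoods of the $P_i$, and number the patterns so that the resulting diameters satisfy $D_1 \le \cdots \le D_d$. It suffices to show that $s(\A) = O_d(D_1 \cdots D_d)$, since the neighbourhoods can be arbitrarily small. Clearly $\vol P_1 \le D_1^d$.

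In Lemma \ref{sweep}, choose $i$ with $P_i^u$ a point whenever possible, so that $w_{k, u} = 0$. For the other $u$, we bound $w_{k, u}$ by $\vol_u F_{k, 1}^u$ and expand the latter into mixed volumes in which $P_i^u$ occurs $n_i$ times. A term vanishes unless $n_i \le \dim P_i^u$ for all $i$. Since $\sum n_i = d - 1$, general position then forces equality throughout, and so $n_i \ge 1$ for all $i < k$. Now sum over $u$ using \eqref{facets}. We obtain $O_d(1)$ mixed volumes, each involving all of $P_1$, \ldots, $P_k$ and no other polytope. Each is at most $d! D_1 \cdots D_k D_k^{d - k} \le d! D_1 \cdots D_d$. \end{myproof}

\section{Three Dimensions I} \label{three-i}

Our example for Theorem \ref{exact} consists of two fixed patterns and a very large third one. In this section we construct the fixed patterns.

We call a pair of patterns $A_1$, $A_2$ in $\Z^3$ \emph{transversal} if the following hold. Its stable directions are the positive multiples of a finite set $U$ of primitive vectors, which positively spans $\R^3$. For each $u \in U$, both $A_1^u$ and $A_2^u$ have exactly two points, and the two differences are linearly independent. We write $\Lambda_u$ for the lattice generated by these differences.

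Let $X$ and $G$ be nonempty finite subsets of $\Z^3$. We say that $X$ \emph{covers} the point $t$ if, for each $u \in U$, some $x \in X$ satisfies either $u \cdot x > u \cdot t$ or $x - t \in \Lambda_u$. We say that $G$ is \emph{stuck} if each $g \in G$ is covered by $G \setminus \{g\}$. We say that $X$ \emph{dominates} $G$ if $h_X(u) > h_G(u)$ for all $u \in U$. Finally, let $\Delta = \conv\{0, e_1, e_2, e_3\}$, and let $\deg X$ be the least $D$ such that a translate of $D\Delta$ contains $X$.

We will see that the support of every linear relation arising from $A_1$ and $A_2$ is stuck. The next lemma provides a stuck set which is strictly smaller than all of these supports.

\begin{lemma} \label{pair} There exist a transversal pair $A_1$, $A_2$, a stuck set $G$, and a positive integer $N$ such that: (i) $\deg A_1 = 8N$ and $P_2 \supseteq 9N\Delta$; and (ii) every finite $X \subseteq \Z^3$ with $\deg X \ge 8N$ dominates an integer translate of $G$. \end{lemma}

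\begin{myproof} We work with rational points and clear denominators at the end. We begin with three sets of triples $(x, y, z)$. The first two are \begin{align*} E_1 &= \{(4, 0, 0), (5, 2, 0), (4, 4, 0), (0, 4, 0)\},\\ E_2 &= \{(0, 0, 0), (9, 0, 0), (0, 9, 0), (1, 1, 1)\}. \end{align*} The functional $\alpha x + \beta y + z$ has several maximisers on $E_1$ exactly when $(\alpha, \beta)$ is a nonnegative multiple of $(-1, -1)$, $(2, -1)$, $(2, 1)$, or $(0, 1)$. Along each of these rays, there is just one point where it has several maximisers on $E_2$ as well. The four resulting functionals, rescaled, label the rows of the table below. Each has exactly two maximisers on $E_1$ and two on $E_2$, with independent differences.

The third set $E_3$ consists of the seven points \begin{gather*} g_1 = (0.1, 0.1, -1), \quad g_2 = (1.1, 1.1, 0), \quad g_3 = (3, 0.1, 1/8), \quad g_4 = (4, 2.1, 1/8),\\ g_5 = (5, 2, 0), \quad g_6 = (4, 4, 0), \quad g_7 = (0, 4, 0). \end{gather*} On these points the functionals take the following values. \[\begin{array}{l|rrrrrrr} & g_1 & g_2 & g_3 & g_4 & g_5 & g_6 & g_7\\ \hline -x - y + 2z & \mathbf{-2.2} & \mathbf{-2.2} & -2.85 & -5.85 & -7 & -8 & -4\\ 2x - y + 17z & -16.9 & 1.1 & \mathbf{8.025} & \mathbf{8.025} & 8 & 4 & -4\\ 2x + y + 15z & -14.7 & 3.3 & 7.975 & 11.975 & \mathbf{12} & \mathbf{12} & 4\\ y + 8z & -7.9 & 1.1 & 1.1 & 3.1 & 2 & \mathbf{4} & \mathbf{4} \end{array}\] Each row has two maximisers. In the first row, their difference equals that of the maximisers on $E_2$. In the other rows, it equals that of the maximisers on $E_1$. Now translate $E_3$ by $(0.01, -0.09, 0)$. Its points then satisfy $x > 0$, $y > 0$, and $x + y < 7.95$.

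We place a flattened copy of this configuration on each face of a tetrahedron. Let $\delta > 0$ be a small rational. Given a set $E$ of triples and a number $D$, form all cyclic shifts of the quadruples \[(x,\; y,\; -\delta z,\; D - x - y + \delta z), \qquad (x, y, z) \in E,\] and then delete the last coordinate. Call the resulting set $E[D]$. We put \[A_1 = E_1[8], \qquad A_2 = E_2[9], \qquad G = E_3[7.95].\] The cyclic shift induces affine symmetries of these three sets. They have a common linear part, which cyclically permutes the facet normals $-e_1$, $-e_2$, $-e_3$, $(1, 1, 1)$ of $\Delta$.

At $\delta = 0$, the hull of $A_2$ is $9\Delta$, while $A_1$ lies in $8\Delta$ and has exactly one point on each of its edges. So only the facet normals are stable. By compactness, for small $\delta$ every stable direction is close to a facet normal, say to $-e_3$. For such directions, only the unshifted points $(x, y, -\delta z)$ of our three sets can be maximisers. On them, the direction $(\delta\alpha, \delta\beta, -1)$ takes the value $\delta(\alpha x + \beta y + z)$. Hence there are exactly sixteen stable directions, four within $O(\delta)$ of each facet normal. The computations above show that the pair is transversal and that $G$ is stuck.

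Let $\deg X = D \ge 8$. Translate $X$ so that its circumscribed copy of $D\Delta$ has its centroid at the origin, and translate $G$ by minus the centroid of $7.95\Delta$. For each of the four facet normals $\nu$ we then have $h_X(\nu) = D/4$ and $h_G(\nu) \le 7.95/4 + O(\delta)$. So for a stable direction $u = \nu + O(\delta)$, \[h_X(u) - h_G(u) \ge D(1/4 - O(\delta)) - 7.95/4 - O(\delta) \ge 0.01,\] provided that $\delta$ is small enough, independently of $X$. Fix such a $\delta$, and dilate everything by a large common denominator $N$. The margin becomes $0.01N$, which allows us to round the translation vector to an integer one. \end{myproof}

\section{Three Dimensions II} \label{three-ii}

Fix $A_1$, $A_2$, $G$, $N$ as in Lemma \ref{pair}, and translate both patterns so that they contain the origin. Let $M$ be a large integer. Throughout this section, $O(1)$ denotes a bound independent of $M$.

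For $u \in U$, put $\hat u = u/|u|$, and let $m_u = \mix_u(P_1^u, P_2^u)$ be the index of $\Lambda_u$ in $u^\perp \cap \Z^3$. Let \[Z = \{x : \hat u \cdot x \le 1 \text{ for all } u \in U\}, \qquad B = P_1 + P_2 + MZ.\] The polytope $Z$ is circumscribed about the unit sphere, and $\hat u$ lies in the relative interior of its facet $Z^u$. So within any fixed distance of $M\hat u$, for large $M$, the polytope $B$ coincides with the half-space $u \cdot x \le h_B(u)$. Choose integer points $a_u = M\hat u + O(1)$ with $u \cdot a_u = \lfloor h_B(u) \rfloor + 1$, and set \[A_3 = \disc B \cup \{a_u : u \in U\}.\] Then $A_3^u = \{a_u\}$, and so $\A = \{A_1, A_2, A_3\}$ is developed. By \eqref{facets}, \begin{equation} \label{mixthree} \mix \A = M \sum_{u \in U} m_u|u| + O(1). \end{equation} We call a move \emph{small} if it uses $A_1$ or $A_2$.

\begin{lemma} \label{cover} Suppose that $X$ has diameter $O(1)$ and covers $t$. Then, for large $M$, the set $X + A_3$ fills $t + A_3$ by small moves. \end{lemma}

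\begin{myproof} We may assume that $0 \in X$, so that $t = O(1)$. Choose $x_u \in X^u$ and put $W = \conv\{x_u + (M + \varepsilon)\hat u : u \in U\}$. Here $\varepsilon > 0$ is so small that none of the intervals $(h_B(u), h_B(u) + \varepsilon|u|]$ contains an integer. For large $M$ we have $h_W(u) = h_X(u) + (M + \varepsilon)|u|$.

Let $p \in \disc(P_1 + P_2 + W)$. The polytope $\conv\{\hat u : u \in U\}$ meets the boundary of $Z$ only at the points $\hat u$. So either $p \in MZ \subseteq B$, or $p = M\hat u + O(1)$ for some $u$. In the latter case $u \cdot p \le h_X(u) + h_B(u)$ by the choice of $\varepsilon$, and so $p \in x_u + B$. Either way, $p \in X + A_3$. By Lemma \ref{grow} for the pair $A_1$, $A_2$, with $W' = t + MZ$, small moves fill $t + \disc B$.

Consider next $t + a_u$. If $u \cdot t < h_X(u)$, this point lies in $x_u + B$. Otherwise, $x - t \in \Lambda_u$ for some $x \in X$. We can then walk from $x + a_u$ to $t + a_u$ in $O(1)$ steps, each along the difference of $A_1^u$ or of $A_2^u$. Each step is a small move, since the remaining points of the relevant translate have a smaller value of $u$ and so lie in $x + B$. \end{myproof}

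We turn to linear algebra, the usual source of lower bounds in bootstrap percolation \cite{BBMR}. As in \cite[Section 7]{B}, take generic Laurent polynomials $f_1$, $f_2$, $f_3$ in $\xi = (\xi_1, \xi_2, \xi_3)$ with supports $A_1$, $A_2$, $A_3$. Let $\Gamma$ be the curve $f_1 = f_2 = 0$ in $(\C^*)^3$, and let $J$ be the ideal of all Laurent polynomials vanishing on $\Gamma$. Write $\C[X]$ for the linear span of the monomials $\xi^x$ with $x \in X$.

\begin{lemma} \label{relation} The support $Q$ of any nonzero $q \in J$ is stuck and dominates an integer translate of $G$. \end{lemma}

\begin{myproof} Let $u \in U$, and change coordinates unimodularly so that $u = e_3$. After division by powers of $\xi_3$, each of $f_1$, $f_2$, $q$ is a polynomial in $1/\xi_3$ with a nonzero constant term. Call these terms $f_1^u$, $f_2^u$, $q^u$. The first two are binomials. Their common zeros in $(\C^*)^2$ are simple, and form a coset of the character group of $\Z^2/\Lambda_u$. By the implicit function theorem, each such zero is a limit of points of $\Gamma$ with $\xi_3 \to \infty$. So $q^u$ vanishes on the coset. By the independence of characters, so does the part of $q^u$ supported in any one class modulo $\Lambda_u$. Such a part cannot be a single monomial. Hence $Q$ is stuck.

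By Lemma \ref{pair}, it remains to show that $\deg Q \ge 8N$. This is clear if $f_1$ divides $q$, so suppose not. By Bertini's theorem $f_1$ is irreducible, since it is generic and $A_1$ is not collinear. By B\'ezout's theorem, $f_1 = q = 0$ is then a curve of degree at most $8N \deg Q$. It contains $\Gamma$. By Bernstein's theorem, a generic plane meets $\Gamma$ in \[\mix(P_1, P_2, \Delta) \ge 9N \mix(P_1, \Delta, \Delta) = 72N^2\] points. So $\deg Q \ge 9N$. \end{myproof}

Suppose now, for a contradiction, that $S$ is a percolating seed with $|S| = \mix \A$. Let $K_0$ be the set filled from $S$ by small moves. Given $K_{n - 1}$, make one move with a translate $t_n + A_3$, then make all possible small moves, and call the result $K_n$. Each $K_n$ is finite because $U$ positively spans $\R^3$, so this goes on forever. The $t_n$ are distinct. With $X_n = \{t_1, \ldots, t_n\}$, induction on the moves gives \begin{equation} \label{span} \C[K_n] \subseteq \C[S] + f_3\C[X_n] + J. \end{equation}

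\begin{lemma} \label{sat} If $t + A_3 \subseteq K_n$, then $\xi^t \in \C[X_n] + J$. \end{lemma}

\begin{myproof} By \eqref{span}, the monomials of $S$ span the Laurent polynomial ring modulo $J + (f_3)$. By Bernstein's theorem, this quotient has dimension at least $\mix \A = |S|$. So they form a basis of it. Hence, when we decompose $\xi^tf_3$ according to \eqref{span}, the component in $\C[S]$ is zero. That is, $(\xi^t - q)f_3 \in J$ for some $q \in \C[X_n]$. Since $f_3$ has finitely many zeros on $\Gamma$, and $\Gamma$ has no isolated points, $\xi^t - q \in J$. \end{myproof}

\begin{lemma} \label{near} If $n = O(1)$, then $X_n$ has diameter $O(1)$. \end{lemma}

\begin{myproof} Let $c_0$ be a large constant. For each $u \in U$ and each integer $c$ with $c_0 \le c \le M|u|$, choose $m_u$ integer points on the plane $u \cdot x = c$ which are distinct modulo $\Lambda_u$ and lie within a bounded distance, independent of $c$, of the line $\R u$. At each of these points, $\gamma(x) = \max_{v \in U} \hat v \cdot x$ is attained only by $v = u$. The set $H$ of all chosen points therefore lies in $\disc(MZ) \subseteq A_3$, and $|H| \ge \mix \A - O(1)$ by \eqref{mixthree}. No subset of $H$ is stuck, since a point of the subset which maximises $\gamma$ is not covered by the others.

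Let $t, t' \in X_n$ and $u \in U$, and suppose that $\ell = u \cdot (t' - t) > 0$. Then $t' + H$ has at least $\min(\ell, M - O(1))$ points at which the values of $u$ are distinct and exceed $h_{t + H}(u)$. Adjoining these to $t + H$ gives a subset of $K_n$ which still has no stuck subset. By Lemma \ref{relation}, its monomials are independent modulo $J$. By \eqref{span}, there are at most $\mix \A + n$ of them. So $\ell = O(1)$ for large $M$, and the lemma follows as $U$ positively spans $\R^3$. \end{myproof}

\begin{myproof}[Proof of Theorem \ref{exact}] The case $d \le 2$ is in \cite{B}. By Lemma \ref{lift}, it suffices to refute the existence of $S$.

Let $n$ be least such that $X_n$ dominates an integer translate $G'$ of $G$. A set of more than $(8N)^3$ integer points has degree at least $8N$, so $n \le (8N)^3 + 1$. By Lemma \ref{near}, we may fix $M$ so large that Lemma \ref{cover} applies to $X_1$, \ldots, $X_n$. Since $t_k + A_3 \not\subseteq K_{k - 1}$, it follows that \begin{equation} \label{new} X_{k - 1} \text{ does not cover } t_k \qquad (1 \le k \le n). \end{equation}

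Let $g \in G'$. Then $X_n$ covers $g$. By Lemmas \ref{cover} and \ref{sat}, the ideal $J$ contains a polynomial \[q = \xi^g - c_1\xi^{t_1} - \cdots - c_n\xi^{t_n}.\] Let $u \in U$ witness \eqref{new} for $k = n$. Then $u \cdot t_n = h_{X_n}(u) > u \cdot g$, so $X_{n - 1} \cup \{g\}$ does not cover $t_n$ either. By Lemma \ref{relation}, we get $c_n = 0$.

Suppose that $q \neq 0$. Its support $Q \subseteq X_{n - 1} \cup \{g\}$ is stuck, so every member of $U$ has at least two maximisers on $Q$. Hence $h_Q \le h_{X_{n - 1}}$ on $U$. But $Q$ dominates an integer translate of $G$, and then so does $X_{n - 1}$, contrary to the choice of $n$. Thus $q = 0$, which means that $g \in X_{n - 1}$.

We have shown that $G' \subseteq X_{n - 1}$. Let $t_k$ be the point of $G'$ with the greatest index. Since $G'$ is stuck, $X_{k - 1}$ covers $t_k$. This contradicts \eqref{new}. \end{myproof}

\section{Five Dimensions} \label{five}

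Here we prove Theorem \ref{power}, by an argument independent of the previous two sections. We use two large boxes in complementary subspaces and three small patterns which nearly coincide. The small patterns differ enough to remove all stable directions, but too little to be of much help at the scale of the boxes.

Write the points of $\Z^5$ as $(x, y)$ with $x \in \Z^2$ and $y \in \Z^3$. Let $\kappa$ be a large even constant and $L$ a positive integer, and put \[\lambda = L^6, \qquad r = \kappa\lambda^3, \qquad R = rL^3, \qquad R' = rL^2.\] The large patterns are \[A_4 = \{0, \ldots, 2R - 1\}^2 \times \{0\}, \qquad A_5 = \{0\} \times \{0, \ldots, 2R' - 1\}^3.\]

For $n = 2, 3$, let $Q_n = \{w \in \{0, \ldots, 4r\}^n : w_1 + \cdots + w_n \ge 3r\}$. We call $Q = Q_2 \times Q_3$ the \emph{core}. A \emph{corner} is a point $c = (c', c'') \in \{0, 4r\}^2 \times \{0, 4r\}^3$ with $c' \neq 0$ and $c'' \neq 0$. The small patterns are \[A_i = Q \cup \{c + z_{i, c} : c \text{ a corner}\}, \qquad i = 1, 2, 3.\] Each coordinate of $z_{i, c}$ is to lie in $\{1, \ldots, C_0\}$ where $c$ has $4r$, and in $\{-C_0, \ldots, -1\}$ where $c$ has $0$. We call the points $c + z_{i, c}$ \emph{bumps}.

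\begin{lemma} \label{bumps} For some absolute constant $C_0$, the vectors $z_{i, c}$ can be chosen so that $\A = \{A_1, \ldots, A_5\}$ is developed. \end{lemma}

\begin{myproof} Let $u$ be stable. Because of $A_4$ and $A_5$, it has a zero coordinate in each of the two blocks. So some corner $c$ maximises $u$ over $[0, 4r]^5$. Then $u \cdot z_{i, c} > 0$, and $A_i^u$ consists of bumps only. Thus, for each $i \le 3$, the vector $u$ is orthogonal to a difference of two bumps of $A_i$. Deleting the two zero coordinates, we find that these three differences have determinant zero.

Each determinant which can arise in this way is a nonzero cubic polynomial in the coordinates of the $z_{i, c}$, and their number is an absolute constant. If $C_0$ exceeds the degree of their product, then the product does not vanish on the whole grid of permitted values. \end{myproof}

Fix a finite seed $S$. List its points first, followed by the points occupied in some sequence of moves. Let $K$ be a finite initial segment of this list, and let $K^\circ$ be the union of all translates of $Q$ contained in $K$. Let $\partial K$ be the set of integer points outside $K^\circ$ but within $\ell^\infty$-distance $C_0$ of it.

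A line parallel to an axis which meets $Q$ does so in at least $r$ consecutive points. So shifting $K^\circ$ by a unit vector $\pm e_j$ produces at most $|K^\circ|/r$ new points. It follows that \begin{equation} \label{bdry} |\partial K| \le C_1|K^\circ|/r \end{equation} for an absolute constant $C_1$. Put $\sigma = |S| + |\partial K|$.

Let $X \subseteq \Z^2$ and $Y \subseteq \Z^3$ be the projections of $K^\circ$. For $j = 1, 2$, reduce $x$ modulo $Re_j$ and, independently, $y$ modulo $R'e_j$. Let $\rho_j$, $a_j$, $b_j$ be the numbers of classes met by $K$, $X$, $Y$ respectively.

\begin{lemma} \label{slices} For $j = 1, 2$, we have \[\rho_j \le \sigma + a_jb_j, \qquad r^2b_j \le \sigma + \rho_j/\lambda, \qquad r^3a_j \le \sigma + \rho_j/\lambda.\] \end{lemma}

\begin{myproof} Every point of a large pattern is congruent to another point of that pattern. So the earliest point of $K$ in a class is a seed point or was occupied using a small pattern. In the latter case it lies in $K^\circ \cup \partial K$. This gives the first inequality.

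Call a class $\bar y$ \emph{heavy} if $K$ contains a translate of $A_4$ whose second component is in $\bar y$. There are at most $\rho_j/R^2 = \rho_j/(r^2\lambda)$ heavy classes. Take a class $\bar y$ which meets $Y$ and is not heavy, together with a residue $\omega \in (\Z/r\Z)^2$. Let $F$ be the set of all $(x, y)$ with $x \equiv \omega \pmod r$ and $y \in \bar y$. These sets $F$ are pairwise disjoint. So the second inequality will follow once we show that each of them meets $S \cup \partial K$.

Since $Q_2$ meets all residues modulo $r$, the set $F \cap K$ is nonempty. Among its points with least $x_1 + x_2$, let $p$ be the earliest. Suppose that $p \notin S$, and consider the move which occupied $p$. It did not use $A_4$, as $\bar y$ is not heavy. It did not use $A_5$, as that would give an earlier point of $F$ with the same $x$.

Nor did $p$ play the role of a core point. Indeed, each $w \in Q_n$ has a coordinate $w_i \ge r$. Take $k \neq i$. If $w_k \le 3r$, then $w + r(e_k - e_i) \in Q_n$; otherwise, $w - re_i \in Q_n$. Either way we would get an earlier point of $F$ with no greater $x_1 + x_2$.

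So $p$ played the role of a bump: $p = t + c + z_{i, c}$, with $t + Q \subseteq K^\circ$ and $c = (c', c'')$. Consider \[p^\star = t + (3re_1, c'') + z_{i, c}.\] This point lies in $F$. It has a smaller value of $x_1 + x_2$ than $p$, since the coordinates of $c'$ add up to at least $4r$. So $p^\star \notin K$. As $(3re_1, c'') \in Q$, we conclude that $p^\star \in \partial K$.

The third inequality is proved in the same way with the blocks exchanged, using $(R')^3 = r^3\lambda$. \end{myproof}

\begin{lemma} \label{size} If $a_j \le r^2\lambda$ and $b_j \le r^3\lambda$ for $j = 1, 2$, then $|K^\circ| \le 9^5r^5\lambda^4$. \end{lemma}

\begin{myproof} Partition $\Z^2$ into a grid of square cells of side $r$. A cell is determined by its reductions modulo $Re_1$ and modulo $Re_2$. Over the cells contained in $X$, the $j$-th reduction takes at most $a_j/r^2 \le \lambda$ values. So $X$ contains at most $\lambda^2$ cells. Each translate of $Q_2$ contains a cell and lies in the block of $9^2$ cells centred on it. Hence $|X| \le 9^2r^2\lambda^2$. Likewise $|Y| \le 9^3r^3\lambda^2$, and $K^\circ \subseteq X \times Y$. \end{myproof}

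\begin{myproof}[Proof of Theorem \ref{power}] Put $T = r^5\lambda$ and suppose that $|S| \le T/20$. We claim that every initial segment $K$ satisfies \[\sigma \le T/10 \qquad \text{and} \qquad \rho_j < \lambda T/4 \quad (j = 1, 2).\] This holds for the empty segment. If it holds for $K$, then Lemmas \ref{slices} and \ref{size} give $|K^\circ| \le 9^5r^5\lambda^4$. Now add the next point to $K$. This increases $|K^\circ|$ by at most $(8r + 1)^5$. So by \eqref{bdry}, the new segment has $|\partial K| \le 2 \cdot 9^5C_1T/\kappa$, and $\sigma \le T/10$ provided that $\kappa$ is large enough.

Each $\rho_j$ grows by at most $1$. So the claim can only fail if some $\rho_j$ equals the integer $\lambda T/4$. But then Lemma \ref{slices} gives \[\frac{\lambda T}{4} \le \frac{T}{10} + \frac{1}{r^5}\left(\frac{T}{10} + \frac{T}{4}\right)^2 \le (0.1 + 0.1225)\lambda T,\] which is false. This proves the claim.

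Thus $\rho_1$ stays bounded. Since there are infinitely many classes, $S$ does not percolate. Hence $s(\A) > T/20 = \kappa^5L^{96}/20$.

On the other hand, the five patterns lie in cubes of sides $5r$, $5r$, $5r$, $2R$, $2R'$. So $\mix \A = O(r^3RR') = O(L^{95})$. Their hulls also contain segments of length $r$ in five distinct coordinate directions, so $\mix \A \ge r^5$. Letting $L \to \infty$ settles $d = 5$, and Lemma \ref{lift} does the rest. \end{myproof}

\section{Further Work} \label{further}

Is $s(\A)/\mix \A$ bounded over the developed collections in $\Z^4$? The construction of Section \ref{five} just misses this case. With two blocks of dimension $2$ and boxes of side about $rL$, both its lower bound and the mixed volume are of order $r^4L^2$.

We have not tried to optimise either the constant $2.8$ or the exponent $96/95$. What are the best values? Finally, it would be interesting to characterise the developed collections in $\Z^3$ for which the mixed volume does give the exact answer.

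\end{document}
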